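# Classification of the nonlinearizations of the Dirac systems

Claude

*Autonomous unpublished manuscript*

## Abstract

The constraints that nonlinearize the Lax pairs and adjoint Lax pairs of the Dirac systems into commuting flows are classified. For any $N$ distinct real eigenvalues, every such constraint that is real analytic at the origin is shown to be a Bargmann symmetry constraint whose coefficients are integrals of motion. Those depending only on the products of eigenfunctions with their adjoints are parametrized by $N$ arbitrary functions of $2N$ variables, and all of them give integrable flows. The polynomial ones among them are listed explicitly. The list contains the known constraint together with families of arbitrarily high degree. An example shows that analyticity cannot be replaced by smoothness.

## 1. Introduction

Symmetry constraints are a standard route from soliton hierarchies to finite dimensional integrable systems. In the nonlinearization technique of Cao [1] and Cao and Geng [2], the potential is expressed through finitely many eigenfunctions and substituted back into the Lax pairs. Ma and Strampp [3] brought in the adjoint eigenfunctions. Ma [4] applied this binary technique to the Dirac systems and showed that one quadratic constraint produces commuting Liouville integrable flows and involutive solutions. Other work has treated the time parts without boundary conditions [5], higher order constraints [6], separation of variables [7], larger spectral problems [8] and the super Dirac systems [9]. The flows belong to the general class of isospectral flows of rational matrices [10].

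In these works a constraint is prescribed and its integrability is then verified. Much less is known about which constraints could have been chosen. For the AKNS problem with one eigenvalue, Ma and Zhu [11] found non-symmetry constraints with an integrable spatial part, and doubted that the time parts could be handled as well. Li, Li and Lou [12] proposed ways to construct constraints that need not come from symmetries. To our knowledge, no classification has been given.

This paper solves the classification problem for the Dirac systems, so that the constraint of Ref. [4] becomes one member of a complete list. The potential is allowed to be an arbitrary analytic function of the eigenfunctions and adjoint eigenfunctions. No Hamiltonian structure, boundary condition or nonresonance condition is assumed.

In Section 2 we attach a polynomial Lax matrix to every constraint compatible with the hierarchy. In Section 3 we prove that every such constraint is a Bargmann symmetry constraint (Theorem 1). In Section 4 we parametrize all binary constraints, establish their integrability (Theorem 2), and find all the polynomial ones (Theorem 3). The example showing that analyticity is needed is in Section 5.

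## 2. The Dirac systems and their compatible constraints

Put $J=i\sigma_2$, and $\langle A,B\rangle=-\frac12\operatorname{tr}(AB)$ for traceless $2\times2$ matrices. For real $A$, the part $A^\perp=A-\langle J,A\rangle J$ has the form $c\sigma_3+a\sigma_1$, and we identify it with $c+ia$. Then

$$\det A=\langle A,A\rangle=\langle J,A\rangle^2-|A^\perp|^2,\qquad [J,A]=-2iA^\perp .$$

The commutator of two matrices orthogonal to $J$ is a multiple of $J$.

The Dirac spectral problem is

$$\phi_x=U\phi,\qquad U=\lambda J+u,\qquad u=q\sigma_3+r\sigma_1 .$$

The equation $V_x=[U,V]$ has a unique solution $V=\sum_{n\ge0}V_n\lambda^{-n}$ with $V_0=J$ and $\det V=1$. Here $V_1=u$, and the $V_n$, $n\ge1$, are differential polynomials vanishing at $u=0$ [4]. With $V^{(n)}=(\lambda^nV)_+$, the Dirac systems are

$$u_{t_n}=K_n=V^{(n)}_x-[U,V^{(n)}]=[J,V_{n+1}],\qquad n\ge0. \tag{2.1}$$

We have reversed the signs of $V$ and $t_n$ in Ref. [4], so that $t_1=x$.

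Every Laurent series $W$ in $\lambda^{-1}$ solving $W_x=[U,W]$ satisfies

$$W=\langle W,V\rangle V,\qquad \langle W,V\rangle_x=0. \tag{2.2}$$

Indeed, $W-\langle W,V\rangle V$ is a solution orthogonal to $V$, so its leading coefficient would both commute with $J$ and be orthogonal to $J$.

Fix distinct real numbers $\lambda_1,\dots,\lambda_N$. Let $z\in\mathbb R^{4N}$ collect the eigenfunctions $\phi_j=(\phi_{1j},\phi_{2j})^T$ and the adjoint eigenfunctions $\psi_j=(\psi_{1j},\psi_{2j})^T$. Set

$$Z_j=\begin{pmatrix}\phi_{1j}&-\psi_{2j}\\ \phi_{2j}&\psi_{1j}\end{pmatrix},\qquad C_j=\det Z_j=\psi_j^T\phi_j,$$

$$S_j=2\phi_j\psi_j^T-C_j=C_jZ_j\sigma_3Z_j^{-1}=b_jJ+w_j .$$

Explicitly,

$$b_j=\phi_{1j}\psi_{2j}-\phi_{2j}\psi_{1j},\qquad w_j=\phi_{1j}\psi_{1j}-\phi_{2j}\psi_{2j}+i(\phi_{1j}\psi_{2j}+\phi_{2j}\psi_{1j}),$$

and $|w_j|^2=b_j^2+C_j^2$. For traceless $A$, the equations $\phi_j'=A\phi_j$, $\psi_j'=-A^T\psi_j$ amount to $Z_j'=AZ_j$. We write $\partial^j_A$ for this vector field, with the other $Z_l$ fixed. It is linear in $A$, and $\partial^j_AS_j=[A,S_j]$.

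Let $\mathcal O$ be the ring of real polynomials, convergent power series or formal power series in $z$. Each is a unique factorization domain. Let $\mathcal K$ be its field of fractions. A *constraint* is a relation $u=f(z)$ in which $q,r\in\mathcal O$. We call a function *binary* if it is invariant under all scalings $(\phi_j,\psi_j)\mapsto(c_j\phi_j,c_j^{-1}\psi_j)$. These scalings are generated by the fields $C_j^{-1}\partial^j_{S_j}$. The constraint of Ref. [4] is the binary constraint $f=-\sum_jw_j$.

The nonlinearized spatial part is the vector field $X=\sum_j\partial^j_{U(\lambda_j)}$. Under its control, that is, with $\partial_x^ku$ replaced by $X^kf$, the time parts are

$$T_n=\sum_j\partial^j_{V^{(n)}(\lambda_j)},\qquad T_1=X .$$

By (2.1), $[T_n,X]=\sum_j\partial^j_{T_nf-K_n}$. Hence $T_n$ commutes with $X$ exactly when

$$T_nf=K_n, \tag{2.3}$$

that is, when $f$ turns the two flows into solutions of the $n$th Dirac system. We call $f$ *compatible* if (2.3) holds for all $n\ge0$. The identities of the hierarchy [4] then give $T_nV=[V^{(n)},V]$ and $[T_n,T_l]=0$. An *integral* is a function annihilated by all the $T_n$.

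**The polynomial Lax matrix.** Assume only that (2.3) holds for $0\le n\le3N$. We use the classical idea [13] that commuting flows on a finite dimensional space satisfy a stationary equation.

The $T_n$ lie in a $3N$-dimensional space over $\mathcal K$. So there is a relation $\sum_{n\le n_0}c_nT_n=0$ with $c_{n_0}=1$ and minimal $n_0\le3N$. Commuting it with $X$ gives $Xc_n=0$. The polynomial $\Pi=\sum c_nV^{(n)}$ therefore satisfies

$$\Pi(\lambda_j)=0\ \text{ for all }j,\qquad X\Pi-[U,\Pi]=\sum c_nK_n=\sum c_nT_nf=0 .$$

By (2.2), $\lambda^i\Pi=\sum_{n\le n_0+i}c_{ni}V^{(n)}$, where $Xc_{ni}=0$ and the top coefficient is $1$. Since $\lambda^i\Pi$ has the same two properties as $\Pi$, we get $\sum_nc_{ni}T_n=0$ and $\sum_nc_{ni}K_n=0$. Induction on $i$ shows that $f$ is compatible.

Divide $\Pi$ by the monic greatest common divisor of its entries in $\mathcal K[\lambda]$. The result is

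$$P=\varrho V=\lambda^mJ+\cdots,\qquad R=\det P=\varrho^2 .$$

It is the only polynomial multiple of $V$ with coprime entries and leading coefficient $J$. In particular, $P$ is binary if $f$ is. Choose a polynomial matrix $P^*$ with $\langle P^*,P\rangle=1$.

The matrix $T_nP-[V^{(n)},P]=(T_n\varrho/\varrho)P$ is polynomial in $\lambda$. Pairing it with $P^*$ shows that $T_n\varrho/\varrho$ is a polynomial. It is also $O(\lambda^{-1})$, so it vanishes. Consequently the coefficients of $R$ and the entries of $Z_j^{-1}P(\lambda_j)Z_j$ are integrals.

If $\chi$ is any scalar Laurent series over $\mathcal K$ and $M=(\chi V)_+$, then

$$D_M=\sum_j\partial^j_{M(\lambda_j)}\ \text{ is a combination of the }T_n,\qquad D_MP=[M,P]. \tag{2.4}$$

Taking $M=\pi P$ with a Lagrange interpolation polynomial $\pi$, we see that each $\partial^j_{P(\lambda_j)}$ annihilates $P$ and all integrals. Taking $M=(P(\mu)-P(\lambda))/(\mu-\lambda)$ then gives

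$$(\mu-\nu)\,\xi_\mu P(\nu)=[P(\mu),P(\nu)],\qquad \xi_\mu=\sum_j\frac{\partial^j_{P(\mu)}}{\mu-\lambda_j}. \tag{2.5}$$

The coefficients of $P$ lie in $\mathcal O$, by the argument of Fatou's lemma on rational series. The series $1/\varrho=\langle P^*,V\rangle$ and $\varrho=R/\varrho$ have bounded denominators. Let $v$ be the valuation at a prime of $\mathcal O$, extended to such series as the minimum over their coefficients. Gauss's lemma gives $v(\varrho)+v(1/\varrho)=0$. Both terms are at most $0$, because both leading coefficients are $1$. Hence $v(\varrho)=0$ at every prime, and $\varrho$ and $P$ have coefficients in $\mathcal O$.

**A criterion for compatibility.** Conversely, let $P=\lambda^mJ+\lambda^{m-1}P_{m-1}+\cdots$ satisfy (2.5), with coefficients that are smooth or in $\mathcal O$. Then $\xi_\mu$ annihilates $\det P$. Put $\widetilde V=P/\sqrt{\det P}$, and define $\widetilde T_n$ from $\widetilde V$ as above. Since

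$$\frac{\widetilde V(\mu)}{\mu-\nu}=\sum_{n\ge0}\widetilde V^{(n)}(\nu)\,\mu^{-n-1},$$

equation (2.5) gives $\widetilde T_n\widetilde V=[\widetilde V^{(n)},\widetilde V]$. The case $n=1$ shows that $\widetilde V$ is the series $V$ of the constraint $f=P_{m-1}^\perp$. The coefficient of $\lambda^{-1}$ then gives (2.3). Thus **(2.5) implies that $f=P_{m-1}^\perp$ is compatible**.

## 3. Rigidity of the Bargmann symmetry constraint

Let $f$ be compatible. The coefficients of $P$ do not change when $\mathcal O$ is enlarged, so we may work with formal power series. We write $\operatorname{ord}$ for the order in $z$, taking the minimum over coefficients for matrices and for polynomials in $\lambda$. The lowest homogeneous part of a series is its *leading form*.

Evaluating $T_0f=[J,f]$ at $z=0$ gives $f(0)=0$. Hence $V=J$ at $z=0$, and

$$P=hJ+E,\qquad E=P^\perp,\qquad \operatorname{ord}E\ge1 .$$

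Put $p=h|_{z=0}$, and let $m_k\ge0$ be the multiplicity of $\lambda_k$ in $p$. By Hensel's lemma, $h=h_*h_1\cdots h_N$ with monic factors. At $z=0$ the factor $h_k$ becomes $(\lambda-\lambda_k)^{m_k}$, and $h_*$ vanishes at no $\lambda_j$. We shall show that $h_*=1$ and $m_k\le1$.

**Separating the eigenvalues.** Fix $k$. Take $\varphi\in\mathcal K[\lambda]$ of degree at most $m_k$, and $t\in\mathcal K$, with $t=0$ unless $f$ is binary. Divide with remainder:

$$\varphi P=h_kM+\Lambda,\qquad \deg\Lambda<m_k .$$

Since $h_k$ divides $h$, the remainder $\Lambda$ is orthogonal to $J$. Put $B=M(\lambda_k)+tS_k$ and

$$D=D_M-\sum_{l\ne k}\frac{\varphi(\lambda_l)}{h_k(\lambda_l)}\partial^l_{P(\lambda_l)}+t\,\partial^k_{S_k}
=\partial^k_B-\sum_{l\ne k}\frac{\partial^l_{\Lambda(\lambda_l)}}{h_k(\lambda_l)} .$$

By (2.4), $DP=[M,P]=-[\Lambda,P]/h_k$. The part orthogonal to $J$ reads

$$DE=(h/h_k)\,[J,\Lambda].$$

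The polynomial $h/h_k$ has order $0$, and each $h_k(\lambda_l)$ with $l\neq k$ is a unit. Thus, if $\Lambda\ne0$,

$$\operatorname{ord}\Lambda=\operatorname{ord}DE\ge\min(\operatorname{ord}B,\operatorname{ord}\Lambda)+1 .$$

We conclude that

$$\Lambda=0\quad\text{or}\quad\operatorname{ord}\Lambda>\operatorname{ord}B. \tag{3.1}$$

Apply the same computation to $h_*$, with $\varphi=1$, $t=0$ and the sum over all $l$. There is now no term $\partial^k_B$, so $\Lambda=0$. Thus $h_*$ divides $P$, and $h_*=1$.

Returning to $h_k$, suppose that $B=0$. Then $\Lambda=0$ by (3.1). Coprimality gives $\varphi=t'h_k$ with $t'\in\mathcal K$, and so $t'P(\lambda_k)+tS_k=0$. Coprimality also gives $P(\lambda_k)\ne0$. Therefore the $\mathcal K$-linear space $\mathcal B_k$ of all matrices $B$ satisfies

$$\dim\mathcal B_k\ge m_k+1,\quad\text{and}\quad \dim\mathcal B_k=m_k+2\ \text{ if $f$ is binary and }[P(\lambda_k),S_k]\ne0. \tag{3.2}$$

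**The bound $\dim\mathcal B_k\le2$.** Suppose instead that $\mathcal B_k$ contains every traceless matrix. We derive a contradiction.

By (3.1), for each constant $A$ there is a field $D$ equal to $\partial^k_A$ plus terms that raise the order. This $D$ annihilates $\langle P(\lambda_k),S_k\rangle$ and the coefficients of $R(\lambda_k+\zeta)$. Their leading forms are therefore annihilated by all the $\partial_A^k$, and so lie in the field

$$\mathbb F=\mathbb R\big(C_k,\ Z_l\ (l\ne k)\big).$$

As a field of constants of derivations, $\mathbb F$ is algebraically closed in $\mathbb R(z)$.

If $\operatorname{ord}h(\lambda_k)<\operatorname{ord}E(\lambda_k)$, let $h^\circ$ be the leading form of $h(\lambda_k)$. Then $R(\lambda_k)$ and $\langle P(\lambda_k),S_k\rangle$ have leading forms $(h^\circ)^2$ and $h^\circ b_k$. This puts $b_k$ in $\mathbb F$, which is false. Hence $\operatorname{ord}E(\lambda_k)\le\operatorname{ord}h(\lambda_k)$.

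Give $z$ weight $1$ and $\zeta=\lambda-\lambda_k$ weight $\delta>0$. Let $v_\delta$ denote the weighted order, and let a hat denote the part of lowest weight. The function $v_\delta(h)-v_\delta(E)$ is continuous and piecewise linear in $\delta$. It is negative for small $\delta$, since $v_\delta(h)\le m_k\delta$ and $v_\delta(E)\ge1$. It is nonnegative for large $\delta$ by the preceding paragraph.

Take $\delta$ to be its first zero. Its left derivative there, $\deg_\zeta\hat h-\deg_\zeta\hat E$, is positive. Thus $\hat P=\hat hJ+\hat E$ has $\hat E\ne0$, and its top coefficient in $\zeta$ is a multiple of $J$.

Put $\mu=\lambda_k+\zeta$ and $\nu=\lambda_k+\eta$ in (2.5), give $\eta$ weight $\delta$, and multiply by $\zeta$. The terms with $j\ne k$ carry the factor $\zeta/(\zeta+\lambda_k-\lambda_j)$, of positive weight. The part of lowest weight is therefore

$$(\zeta-\eta)\,\partial^k_{\hat P(\zeta)}\hat P(\eta)=\zeta\,[\hat P(\zeta),\hat P(\eta)]. \tag{3.3}$$

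Moreover $\det\hat P\in\mathbb F[\zeta]$, since each of its nonzero coefficients is the leading form of a coefficient of $R(\lambda_k+\zeta)$.

Write $\hat P=\pi Q$, where $Q=\sum_{i=0}^{\ell}Q_i\zeta^i$ has coprime entries over $\mathbb R(z)$ and $Q_\ell=J$. As $\hat E\neq0$, we have $\ell\ge1$. The equation $\pi^2\det Q=\det\hat P$ shows that the coefficients of $\pi$ are algebraic over $\mathbb F$, hence in $\mathbb F$. So the $Q_i$ have entries in $\mathbb F[Z_k]$, we have $\det Q\in\mathbb F[\zeta]$, and $Q$ satisfies (3.3). Comparing powers of $\zeta$ gives

$$\partial^k_{Q_i}Q(\eta)=\big[(\eta^{-i}Q(\eta))_+,\,Q(\eta)\big],\qquad 0\le i\le\ell. \tag{3.4}$$

The $Q_i$ are linearly independent over $\mathbb R(z)$. Indeed, if $\sum t_iQ_i=0$, then $M=\sum t_i(\eta^{-i}Q)_+$ commutes with $Q$ by (3.4). Coprimality and $\deg M\le\ell$ give $M=t_0Q$. Since $M(0)=0$ and $Q(0)\ne0$, we get $M=0$, and all $t_i$ vanish. It follows that $\ell\le2$ and that $W=Q_{\ell-1}^\perp$ is nonzero.

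Filter $\mathbb F[Z_k]$ by the degree in the entries of $Z_k$, regarding $C_k\in\mathbb F$ as a scalar. The graded ring is the coordinate ring of the cone $\det Z_k=0$, which is a domain even after adjoining $i$. Thus degrees add under multiplication.

On elements of degree at most $1$, the field $\partial^k_J$ has only the eigenvalues $0,\pm i$. By (3.4) with top index, $\partial_J^kW=-2iW$. Hence $\deg W\ge2$ and

$$\deg|W|^2\ge4. \tag{3.5}$$

Put $\beta=\langle J,Q_{\ell-1}\rangle$. If $\ell=1$, then $\det Q=(\zeta+\beta)^2-|W|^2$, so $|W|^2\in\mathbb F$. This contradicts (3.5).

If $\ell=2$, the $Q_i$ form a basis. Then (3.4) at $\eta=0$ gives $\partial_A^kQ_0=[A,Q_0]$ for all $A$. So $Z_k^{-1}Q_0Z_k$ has entries in $\mathbb F$, and $\deg Q_0\le2$. Now

$$\det Q=\zeta^4+2\beta\zeta^3+\big(\beta^2-|W|^2+2\langle J,Q_0\rangle\big)\zeta^2+\cdots\in\mathbb F[\zeta]$$

gives $\deg|W|^2\le2$, again contradicting (3.5). This proves $\dim\mathcal B_k\le2$.

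**The form of the constraint.** By (3.2), $m_k\le1$ for all $k$. Put $I=\{k:m_k=1\}$, so that $p=\prod_{k\in I}(\lambda-\lambda_k)$. The second part of (3.2) gives

$$[P(\lambda_k),S_k]=0\quad\text{for }k\in I,\ \text{ if $f$ is binary}. \tag{3.6}$$

Set $L_j=P(\lambda_j)/p'(\lambda_j)$ for $j\in I$ and $L_j=0$ otherwise. These matrices have entries in the original ring $\mathcal O$ and vanish at $z=0$. The matrix $P/p$ and the field $\xi_\mu/p(\mu)$ are

$$L(\lambda)=J+\sum_j\frac{L_j}{\lambda-\lambda_j},\qquad \xi^L_\mu=\sum_j\frac{\partial^j_{L(\mu)}}{\mu-\lambda_j}. \tag{3.7}$$

We have $V=L/\sqrt{\det L}$, so $f=\sum_jL_j^\perp$. The entries of $\gamma_j=Z_j^{-1}L_jZ_j$ are integrals, and so $\xi^L_\mu\gamma_j=0$.

Conversely, given matrices $L_j$ with $\xi_\mu^L\gamma_j=0$, we have $\xi^L_\mu L_j=[L(\mu),L_j]/(\mu-\lambda_j)$. Partial fractions give

$$(\mu-\nu)\,\xi^L_\mu L(\nu)=[L(\mu),L(\nu)]. \tag{3.8}$$

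So $L\prod_j(\lambda-\lambda_j)$ satisfies (2.5), and $\sum_jL_j^\perp$ is compatible. This polynomial has degree $N$, and by (2.2) it is a combination of $V^{(0)},\dots,V^{(N)}$ with integrals as coefficients. We have proved the following.

**Theorem 1.** *For a polynomial, analytic or formal constraint $u=f(z)$, the following are equivalent.*

1. *The nonlinearized spatial part commutes with the time parts $T_0,\dots,T_{3N}$.*
2. *The constraint is compatible with the whole Dirac hierarchy.*
3. *There are traceless matrices $L_j=Z_j\gamma_jZ_j^{-1}$ with entries in $\mathcal O$, vanishing at $z=0$, such that $f=\sum_jL_j^\perp$ and $\xi^L_\mu\gamma_j=0$ for all $j$.*

*In this case the $\gamma_j$ are integrals. Every solution produced by the constraint satisfies a stationary equation $K_N+\sum_{n<N}c_nK_n=0$ with constant coefficients.*

On an orbit with all $C_j\ne0$, each $L_j$ is a fixed linear combination of products of eigenfunctions at $\lambda_j$, and $[J,L_j]$ is the corresponding squared eigenfunction symmetry. Thus condition 3 expresses $f$ as the Bargmann symmetry constraint $K_0=\sum_j[J,L_j]$.

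## 4. All binary nonlinearizations

Let $f$ now be binary and compatible. By (3.6), $L_j=\kappa_jS_j$. The entries $2\phi_{1j}\psi_{2j}$ and $2\phi_{2j}\psi_{1j}$ of $S_j$ are coprime, so $\kappa_j\in\mathcal O$. The $\kappa_j$ are binary integrals.

Introduce the skew-symmetric matrix $\Omega$ and the vector $y$ by

$$\Omega_{jk}=\frac{\langle S_j,S_k\rangle}{\lambda_j-\lambda_k}=\frac{b_jb_k-\operatorname{Re}(w_j\bar w_k)}{\lambda_j-\lambda_k}\quad(j\ne k),\qquad y=b+\Omega\kappa .$$

Then

$$\det L=1+\sum_j\left(\frac{2\kappa_jy_j}{\lambda-\lambda_j}+\frac{\kappa_j^2\det S_j}{(\lambda-\lambda_j)^2}\right),\qquad \det S_j=-C_j^2. \tag{4.1}$$

If $\kappa$ is held constant, (3.8) shows that $\xi^L_\mu$ annihilates $\kappa_jy_j$. It therefore annihilates $y_j$, this being a polynomial identity in $\kappa$. For variable $\kappa$ we obtain

$$\xi^L_\mu y=\Omega\,\xi^L_\mu\kappa. \tag{4.2}$$

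In particular the $y_j$ are integrals, with leading forms $b_j$.

**The parametrization.** After complexification, the binary polynomials have the basis $b^\alpha C^\beta\prod_jw_j^{n_j}$, where a negative power of $w_j$ stands for a power of $\bar w_j$. The field $\partial^j_J$ multiplies such a monomial by $-2in_j$. Also $T_n=\sum_j\lambda_j^n\partial^j_J$ plus terms that raise the order. By the Vandermonde determinant,

$$\text{the leading form of a binary integral in $\mathcal O$ is a polynomial in }b,C. \tag{4.3}$$

Subtracting polynomials in $y,C$ order by order, we obtain $\kappa=G(y,C)$ for an $N$-tuple $G$ of formal series.

To check convergence, fix a small $\varepsilon>0$ and restrict to the slice

$$\phi_j=(\varepsilon,0)^T,\qquad \psi_j=\varepsilon^{-1}(C_j,b_j)^T,\qquad\text{on which}\quad \Omega_{jk}=\Omega^0_{jk}=-\frac{C_jC_k}{\lambda_j-\lambda_k}. \tag{4.4}$$

There $(b,C)$ are free coordinates, and $(b,C)\mapsto(y,C)$ has the identity as its linear part. Hence $G$ converges if $f$ does.

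Conversely, for any $G$ the equation

$$\kappa=G(b+\Omega\kappa,\,C) \tag{4.5}$$

has a unique solution near $\kappa=G(0)$, by the implicit function theorem. Write $G'=\partial G/\partial y$. Then (4.2) gives $(1-G'\Omega)\xi^L_\mu\kappa=0$, so $\xi^L_\mu\kappa=0$. Since $\gamma_j=\kappa_jC_j\sigma_3$, Theorem 1 shows that $f=\sum\kappa_jw_j$ is compatible.

Different $G$ give different $f$. Indeed, if $\Gamma_j$ are the components of the lowest order part of their difference, the two constraints differ at lowest order by $\sum\Gamma_j(b,C)w_j\ne0$.

**Integrability.** Let $G$ converge. The $2N$ integrals $y_j,C_j$ are independent. The fields $T_0,\dots,T_{N-1}$ and the $N$ scaling fields commute, preserve these integrals, and are independent at generic points. They also commute with every $T_n$. By Lie's theorem the flows are integrable by quadratures.

If all $G_j(0)\ne0$, then $\tilde\phi_j=\kappa_j\phi_j$ and $\psi_j$ are coordinates near the origin. Put

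$$\mathcal H(\mu)=-\sqrt{\det L(\mu)}=-1+\sum_{n\ge0}\mathcal H_n\mu^{-n-1}.$$

Then

$$d\mathcal H=\tfrac12\operatorname{tr}(V\,dL)=\sum_j\frac{d\psi_j^T\,V(\mu)\tilde\phi_j+\psi_j^TV(\mu)\,d\tilde\phi_j}{\mu-\lambda_j},$$

and therefore

$$T_n\tilde\phi_j=\frac{\partial\mathcal H_n}{\partial\psi_j},\qquad T_n\psi_j=-\frac{\partial\mathcal H_n}{\partial\tilde\phi_j}. \tag{4.6}$$

The Hamiltonian field of $\det L(\mu)$ is a multiple of $\xi^L_\mu$, which annihilates $\det L(\nu)$. By (4.1), the $2N$ independent integrals $\kappa_jy_j,\ \kappa_jC_j$ are in involution.

**Theorem 2.** *The compatible binary constraints, formal or analytic, correspond bijectively to the $N$-tuples $G$ of formal or convergent series in $2N$ variables, through*

$$q+ir=\sum_{j=1}^N\kappa_jw_j,\qquad \kappa=G(b+\Omega\kappa,\,C).$$

*In the analytic case all the constrained flows are integrable by quadratures. If moreover all $G_j(0)\ne0$, they are the Liouville integrable Hamiltonian systems (4.6) near the origin.*

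It remains to decide when $f$ is a polynomial. Suppose that it is. Theorem 1 for the polynomial ring shows that $\kappa$ and $y$ are polynomials in $S,C$, and $G$ converges. We may assume $m=|I|\ge1$, since otherwise $f=0$.

**An additional integral.** We claim that

$$\Delta=\det\big(1-\Omega\,G'(y,C)\big)$$

is an integral. Choose a real point near the origin with all $C_j\ne0$ and with $\kappa_j\ne0$ for $j\in I$. Such points are dense there. Freeze $C,\kappa,y,G'$ at their values at this point, and consider the complex variety

$$\mathcal F=\{(S_1,\dots,S_N)\in\mathfrak{sl}_2(\mathbb C)^N:\ \det S_j=-C_j^2,\ \ b+\Omega\kappa=y\}.$$

It contains the trajectories of the point, so it suffices to show that $\Delta$ is constant on $\mathcal F$.

By (4.1), $\det L$ tends to $-\infty$ on both sides of each $\lambda_j$, $j\in I$, and is close to $1$ away from these points. So $R=p^2\det L$ has $2m$ simple roots.

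We use Beauville's theorem [14, Théorème 1.4]. For such an $R$, the traceless polynomial matrices of degree at most $m$ with determinant $R$ form a principal $PGL_2(\mathbb C)$-bundle over $\operatorname{Pic}^{m-2}\setminus\Theta$. Here the Picard variety and the theta divisor $\Theta$ belong to the curve $\mu^2+R(\lambda)=0$, of genus $m-1$.

Thus the set $\mathcal M$ of those matrices with leading coefficient $J$ is smooth and connected, and its quotient by the centralizer of $J$ is $\operatorname{Pic}^{m-2}\setminus\Theta$. A nowhere vanishing regular function on this quotient is constant, because $\Theta$ is irreducible and ample. For $m=1$ the quotient is a point.

The map $S\mapsto pL$ takes $\mathcal F$ onto $\mathcal M$ and determines the $S_j$ with $j\in I$. Each remaining $S_k$ ranges over the conic

$$\det S_k=-C_k^2,\qquad\langle L(\lambda_k),S_k\rangle=y_k .$$

Since $\det L(\lambda_k)>0$ and $C_k\ne0$, this conic is nondegenerate and isomorphic to $\mathbb C^*$. Over the chosen real point, its real locus is an ellipse, which corresponds to the unit circle. Hence $\mathcal F$ is a bundle over $\mathcal M$ with fibre $(\mathbb C^*)^{N-m}$, and is smooth and connected.

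Let $d_0y$ be the differential of $b+\Omega\kappa$ along the quadrics $\det S_j=-C_j^2$, with $\kappa$ frozen. It has rank $N$ everywhere on $\mathcal F$, as we now check. For $k\notin I$, only $y_k$ involves $S_k$, and its derivative in $S_k$ is nonzero because the conic is nondegenerate.

For the indices in $I$, it suffices by (4.1) to show that $P\mapsto\det P$ is a submersion. This means solving $\langle P,Y\rangle=\theta$ with $\deg Y<m$, whenever $\deg\theta<2m$. As $R$ has simple roots, $P$ has coprime entries, so some polynomial solution $Y$ exists. Subtracting matrices $hA-\langle E,A\rangle J$ with $A\perp J$, which are orthogonal to $P$, we can arrange $\deg Y^\perp<m$. The equation then forces $\deg\langle J,Y\rangle<m$.

Near the chosen point, uniqueness in (4.5) shows that the polynomials $\kappa(S),y(S)$ take their frozen values on $\mathcal F$. Differentiating $y=b+\Omega G(y,C)$ with $C$ fixed gives

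$$(1-\Omega G')\,dy=d_0y$$

at those points of $\mathcal F$. With $G'$ frozen, both sides are polynomial in $S$, so the identity holds on all of $\mathcal F$. Since $d_0y$ has rank $N$, the function $\Delta$ has no zero on $\mathcal F$.

On each fibre $(\mathbb C^*)^{N-m}$, therefore, $\Delta$ is a monomial, whose exponents are locally constant along $\mathcal M$. Over the chosen point $\Delta$ is real on the unit torus, so the exponents vanish. Hence $\Delta$ descends to $\mathcal M$. Being invariant under conjugation by the centralizer of $J$, it descends to $\operatorname{Pic}^{m-2}\setminus\Theta$, and is constant. This proves the claim.

**The rank of $G'$.** Let $G^+$ and $G^-$ be the symmetric and skew parts of $G'$, and put

$$\mathcal R_{ijkl}=G^+_{ik}G^+_{jl}-G^+_{il}G^+_{jk}.$$

The entries of $G^-$ and $\mathcal R$ are binary integrals. Suppose they do not all vanish, and put

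$$\omega=\min(\operatorname{ord}G^-+4,\ \operatorname{ord}\mathcal R+8).$$

The matrix $\Omega$ is homogeneous of degree $4$. All minors of $G'$ of size at least $2$ lie in the ideal generated by the entries of $G^-$ and $\mathcal R$. Expanding the determinant therefore gives

$$\Delta-1=\sum_{i,j}G^-_{ij}\Omega_{ij}+\frac14\sum_{i,j,k,l}\mathcal R_{ijkl}\Omega_{ij}\Omega_{kl}+(\text{terms of order}>\omega).$$

By (4.3), the part of degree $\omega$ is a polynomial in $b,C$. So are the part $\widetilde G^-$ of $G^-$ of degree $\omega-4$ and the part $\widetilde{\mathcal R}$ of $\mathcal R$ of degree $\omega-8$. For $i\ne j$ and $k\ne l$, put

$$r_{ij,kl}=\frac{\widetilde{\mathcal R}_{ijkl}}{(\lambda_i-\lambda_j)(\lambda_k-\lambda_l)} .$$

This is symmetric within each pair of indices and under exchange of the pairs. If $\{i,k\}\cap\{j,l\}=\emptyset$, the coefficient of $w_iw_k\bar w_j\bar w_l$ in degree $\omega$ is a positive multiple of $r_{ij,kl}+r_{il,kj}$. It must vanish.

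Taking $i=k$ shows that all entries with overlapping pairs are zero. For four distinct indices, the three entries belonging to the three pairings have pairwise zero sums, so they vanish too. Thus $\widetilde{\mathcal R}=0$. The coefficient of $w_i\bar w_j$ is then $-\widetilde G^-_{ij}/(\lambda_i-\lambda_j)$, so $\widetilde G^-=0$. This contradicts the definition of $\omega$. Hence **$G'$ is symmetric and has rank at most one**.

**The explicit form.** On the slice (4.4), $\kappa$ is a polynomial in $(b,C)$ and $y=b+\Omega^0\kappa$. Since $\Omega^0$ is skew, we have $G'\Omega^0G'=0$. The chain rule then gives $\partial\kappa/\partial b=G'$ near the origin. So the polynomial matrix $\partial\kappa/\partial b$ is symmetric of rank at most one for all $(b,C)$.

Fix $C$, and argue as for developable hypersurfaces [15]. Near a point of rank one, write $\kappa=c(\tau(b))$ with a regular curve $c$ and $\nabla\tau\ne0$. Symmetry makes $\nabla\tau$ parallel to $c'(\tau)$. Each local level set of $\kappa$ thus has a constant normal and is a piece of a hyperplane. Being a polynomial, $\kappa$ is constant on the whole hyperplane. These hyperplanes cannot meet, so they are parallel.

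Consequently the range of $\partial\kappa/\partial b$ lies in a line independent of $b$. As this holds for every $C$, the columns of the coefficients of $\partial\kappa/\partial b$, viewed as a polynomial in $b$, are proportional over $\mathbb R(C)$. They are therefore multiples of one vector $s\in\mathbb R[C]^N$ with coprime entries. By symmetry and integration,

$$\kappa=\kappa^0(C)+\Gamma_0(s\cdot b,C)\,s,\qquad \kappa^0=\kappa|_{b=0}.$$

Gauss's lemma shows that $\Gamma_0$ is a polynomial in $C$ as well as in its first argument.

On the slice, $s\cdot y=s\cdot b+s^T\Omega^0\kappa^0$. Hence

$$G(y,C)=\kappa^0+\Gamma(s\cdot y,C)\,s$$

for a polynomial $\Gamma$. For every $G$ of this form, the identity $s^T\Omega s=0$ gives $s\cdot y=s\cdot b+s^T\Omega\kappa^0$ on the whole phase space. This solves (4.5) by polynomials, and we have arrived at the complete list.

**Theorem 3.** *The polynomial binary constraints compatible with the Dirac hierarchy are exactly*

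$$q+ir=\sum_{j=1}^N\big(\kappa^0_j+\Gamma(g,C)\,s_j\big)\,w_j,$$

$$g=\sum_{j=1}^Ns_jb_j+\sum_{j<k}\frac{s_j\kappa_k^0-s_k\kappa_j^0}{\lambda_j-\lambda_k}\,\langle S_j,S_k\rangle ,$$

*where $\kappa_j^0$ and $s_j$ are arbitrary real polynomials in $C_1,\dots,C_N$, and $\Gamma$ is an arbitrary real polynomial in $N+1$ variables.*

The constraint of Ref. [4] is the case $\kappa_j^0=-1$, $\Gamma=0$. A simple further example, of degree six with $N=2$, is

$$q+ir=\Big(1+b_1+\frac{\langle S_1,S_2\rangle}{\lambda_1-\lambda_2}\Big)w_1+w_2 .$$

## 5. Conclusions and remarks

We have shown that commutativity of the nonlinearized flows forces an analytic constraint to be a Bargmann symmetry constraint. Its coefficients may vary from orbit to orbit, and Theorems 2 and 3 describe this freedom completely for binary constraints. The additional constraints give new finite dimensional vector fields, but their solutions still satisfy a stationary equation of order $N$. An analytic constraint that is not of symmetry type must fail to commute with one of $T_0,\dots,T_{3N}$. For the Dirac systems, this supports the expectation of Ref. [11] about the time parts.

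The Taylor series of a smooth compatible constraint obeys Theorem 1, but the constraint itself need not. Take $N=1$, $\lambda_1=0$, drop the index $j$, and put

$$f=i\chi\sqrt{1+b}\,\frac{w}{|w|},\qquad \chi=e^{-1/C^2},$$

with $f=0$ on $C=0$. Since $|w|\ge|C|$, this is a smooth binary function on the neighbourhood $b>-1$ of the origin. For $P=\lambda^2J+\lambda f+\frac12\chi^2S$, equation (2.5) reduces to

$$\partial_Jf=[J,f],\qquad \partial_ff=\tfrac12\chi^2[J,S].$$

The first identity is immediate. The second follows from $\partial_fw=2ibf$, which leaves $w/|w|$ fixed, and $\partial_fb=-2|f||w|$. So $f$ is compatible with the whole hierarchy.

However, $X|f|^2=-2\chi^2|f||w|\ne0$ for $C\ne0$. Under condition 3 of Theorem 1 with $N=1$, the identity $\det(\lambda J+L_1)=(\lambda+\langle J,L_1\rangle)^2-|f|^2$ would make $|f|^2$ an integral. Hence analyticity cannot be weakened to smoothness.

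Several questions remain open. Theorem 1 covers non-binary constraints, including those of mono-nonlinearization, but we have not listed the polynomial ones explicitly. We do not know how far the number of time parts in condition 1 can be reduced. Finally, (3.5) uses the reality of $q$ and $r$, so the unreduced AKNS hierarchy and larger spectral problems need further arguments.
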